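# On the Linear Dynamics of Stochastic Adding Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every Cantor base and every sequence of probabilities, which multiples of the transition operator of a stochastic adding machine are chaotic on $\ell^q$ or $c_0$. This proves, with its sharp constant, the frequent hypercyclicity predicted by Caprio, Messaoudi, Tsokanos and Valle. We also treat the original machine of Killeen and Taylor, which has no eigenvalues on these spaces. It is never supercyclic on $\ell^q$. On $c_0$, it has mixing multiples for $p>2/3$ and is not supercyclic for $p<2/3$.

## 1. Introduction

The *filled Julia set* of a polynomial consists of the points with bounded orbit, and its boundary is the *Julia set*. If the polynomial changes at each step, one obtains their *non-autonomous* versions. We use the classical theory as presented in [14].

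Killeen and Taylor [9] found such a set as the spectrum of a Markov chain, namely a binary counter whose carries may fail. Their theorem was extended to other spaces and numeration systems in [5, 11, 12].

A machine of this kind is specified by integers $d_r\ge2$ and probabilities $p_r\in(0,1]$, for $r\ge1$. Write $\varepsilon_r=1-p_r$ and define polynomials in $\lambda$ by
$$z_1=\frac{\lambda-\varepsilon_1}{p_1},\qquad z_{r+1}=g_r(z_r),\qquad g_r(z)=\frac{z^{d_r}-\varepsilon_{r+1}}{p_{r+1}}.$$
Throughout, $X$ is $c_0(\mathbb Z_+)$ or $\ell^q(\mathbb Z_+)$ with $1\le q<\infty$. By [12], the spectrum of the transition operator $S$ on $X$ is
$$\mathcal E=\{\lambda:(z_r(\lambda))_r\text{ is bounded}\}=\{\lambda:|z_r(\lambda)|\le1\text{ for all }r\}.$$

Much less is known about the orbits of $S$. When every $p_r$ equals $1$, it is the backward shift, and $\kappa S$ is frequently hypercyclic for $|\kappa|>1$ [2]. Random walks were studied in [13]. Caprio, Messaoudi, Tsokanos and Valle [4, Remark 3.1] excluded supercyclicity when $\mathcal E$ is a Cantor set, and asked whether frequent hypercyclicity holds when $\prod p_r>\max(1-p_r)$. Our first result applies to all machines.

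**Theorem 1.1.** *For $\kappa\in\mathbb C\setminus\{0\}$, the following are equivalent:*

1. *$\kappa S$ is chaotic on $X$;*
2. *$\kappa S$ preserves a Gaussian measure with full support in $X$;*
3. *$(1-p_r)_r\in X$, and every component of the interior of $\mathcal E$ meets the circle $|\lambda|=1/|\kappa|$.*

*These conditions imply that $\kappa S$ is frequently hypercyclic and mixing.*

*Moreover, if $(1-p_r)_r\in X$, the interior of $\mathcal E$ is non-empty and has finitely many components $O_i$. Put*
$$\rho_-=\max_i\inf_{O_i}|\lambda|,\qquad \rho_+=\min_i\sup_{O_i}|\lambda|.$$
*Then $\kappa S$ is not hypercyclic unless $\rho_-\le1/|\kappa|\le\rho_+$, and $S$ is not supercyclic unless $\rho_-\le\rho_+$.*

The geometric condition in (3) reads $\rho_-<1/|\kappa|<\rho_+$. Hence, when $(1-p_r)_r\in X$, hypercyclicity, frequent hypercyclicity and chaos coincide, apart from at most two values of $|\kappa|$. This covers every transient machine, that is, every machine with $\prod p_r>0$.

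Since $S$ is a contraction, the question in [4] must be read as a question about its multiples. The answer is affirmative.

**Corollary 1.2.** *If $\prod_rp_r>\sup_r(1-p_r)$, then $\kappa S$ is frequently hypercyclic on $X$ if and only if $|\kappa|>1$.*

No smaller multiple of $\sup_r(1-p_r)$ would suffice. Indeed, if $p_1<1/2$ and all other $p_r$ equal $1$, then $0\notin\mathcal E$, so large multiples of $S$ are not hypercyclic.

When $(1-p_r)_r\notin X$, there are no eigenvectors in $X$, and new methods are needed. This is the situation for the machine of Killeen and Taylor. Let $t_d\in(0,1)$ be the solution of $d\,t^{d-1}(1+t)=1-(-t)^d$, and set $p_d^*=d\,t_d^{d-1}$. Thus $p_2^*=2/3$ and $p_3^*=3/4$.

**Theorem 1.3.** *Suppose that $d_r=d$ and $p_r=p<1$ for all $r$.*

1. *$S$ is not supercyclic on any $\ell^q$, $1\le q<\infty$.*
2. *If $p<p_d^*$, then $S$ is not supercyclic on $c_0$.*
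3. *If $p>p_d^*$, or if $d$ is odd and $p=p_d^*$, then $\kappa S$ is mixing on $c_0$ throughout the non-empty range $\operatorname{dist}(0,\partial\mathcal E)<1/|\kappa|<1$.*

For $d=2$, the underlying polynomial is conjugate to $z^2-(1-p)/p^2$. The transition on $c_0$ therefore occurs exactly where the parameter enters the main cardioid of the Mandelbrot set.

The same method shows that, for bounded bases and $1-p_r\asymp r^{-a}$ with $a>0$, the summability condition is necessary even for supercyclicity.

**Theorem 1.4.** *If $(d_r)$ is bounded, $p_r\to1$ and $\inf_r r^{1/q}(1-p_r)>0$, then $S$ is not supercyclic on $\ell^q$.*

The positive results use the eigenvector methods of Godefroy and Shapiro [7] and of Bayart and Grivaux [2]. Eigenvalues of $S$ were already related to the decay of $1-p_r$ in [12], and the interior of $\mathcal E$ was described for transient machines in [4]. Obstructions from local spectra are familiar in linear dynamics [6]. Integrating a damped resolvent across the spectrum is also a classical idea [10]. The main new step is to damp the resolvent along a whole segment inside $\mathcal E$, using an infinite product whose factors involve disjoint blocks of digits.

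Section 2 defines the operator and its polynomial model. Section 3 proves the main results. Section 4 (Appendix) proves two auxiliary lemmas.

## 2. Definition of the Operator and Its Polynomial Model

Put $q_0=1$ and $q_r=d_1\cdots d_r$. Write $n\in\mathbb Z_+$ as $\sum_r n_rq_{r-1}$ with $0\le n_r<d_r$, and let $k$ be the first index with $n_k\ne d_k-1$. The machine moves from $n$ to $n+1$ with probability $p_1\cdots p_k$. For $0\le j<k$, it replaces the first $j$ digits by zeros with probability $p_1\cdots p_j\varepsilon_{j+1}$.

The transition matrix $S$ has row sums $1$ and column sums at most $1$, so it is a contraction on $X$. The polynomial $v_n=\prod_rz_r^{n_r}$ has degree $n$, and by [12] (see also [4, Lemma 3.2]),
$$\lambda v_n=\sum_mS(n,m)v_m.\tag{2.1}$$
Since $S(n,n+1)>0$ is the last non-zero entry in its row, every solution of $Sx=\lambda x$ is a multiple of $v(\lambda)=(v_n(\lambda))_n$. Outside $\mathcal E$ one has $|z_r|\to\infty$.

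Write $X^*=\ell^s$, with the bilinear pairing, and identify a polynomial $\sum a_nv_n$ with its coefficient vector. By (2.1), $S^*$ acts as multiplication by $\lambda$. We therefore write $Pa$ for $P(S^*)a$.

Let $Y_r\subset\ell^s$ consist of the vectors supported on the multiples of $q_{r-1}$. Uniqueness of digit expansions gives
$$\|Pa\|_s=\|P\|_s\|a\|_s\qquad(\deg P<q_{r-1},\ a\in Y_r).\tag{2.2}$$
On each residue class modulo $q_{r-1}$, multiplication by $z_r$ is the adjoint of the machine with bases $(d_r,d_{r+1},\dots)$ and probabilities $(1,p_{r+1},\dots)$. It is thus a contraction, and $\|Pa\|_s\le\|P\|_1\|a\|_s$ for every polynomial $P$.

A point $w$ *at level $r$* has the orbit $w_r=w$, $w_{j+1}=g_j(w_j)$. For $t\ge r$,
$$\frac{z_t-w_t}{z_r-w}=\prod_{j=r}^{t-1}\frac1{p_{j+1}}\sum_{i<d_j}z_j^{\,i}w_j^{\,d_j-1-i}.\tag{2.3}$$
Consequently, if $|w_t|>1$, then on both $\ell^1$ and $\ell^s$,
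$$\|(w-z_r)^{-1}\|\le\frac{N_r\cdots N_{t-1}}{|w_t|-1},\qquad N_j=\frac1{p_{j+1}}\sum_{i<d_j}|w_j|^i.\tag{2.4}$$
We also use $Q_{r,\zeta}=(z_r-z_r(\zeta))/(\lambda-\zeta)$. It has degree $q_{r-1}-1$ in $\lambda$, and its leading coefficient does not depend on $\zeta$.

Set $\hat a(\lambda)=\sum a_nv_n(\lambda)$ wherever this converges absolutely. For $a\in\ell^1$, this function is continuous on $\mathcal E$ and holomorphic in its interior. Grouping residue classes gives
$$\hat a(\lambda)=\sum_{m<q_{r-1}}v_m(\lambda)F_{m,r}(z_r(\lambda)),\qquad F_{m,r}(w)=\sum_{k\in q_{r-1}\mathbb Z_+}a_{m+k}\prod_{j\ge r}w_j^{k_j}.\tag{2.5}$$
If $w$ is not a critical value of $z_r$ and $\hat a$ vanishes on its $q_{r-1}$ preimages, then all $F_{m,r}(w)$ vanish, since $\deg v_m=m$.

An operator $T$ is *hypercyclic* if it has a dense orbit, and *supercyclic* if the scalar multiples of one orbit are dense. It is *chaotic* if it is hypercyclic with dense periodic points. It is *frequently hypercyclic* if some orbit visits every non-empty open set with positive lower density. It is *mixing* if $T^nU\cap V\ne\emptyset$ for all non-empty open $U,V$ and all large $n$.

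We use the following form of the Frequent Hypercyclicity Criterion [8, Section 9.2]: if a dense set of vectors lie on two-sided orbits $(x_n)_{n\in\mathbb Z}$ with $\sum\|x_n\|<\infty$, then $T$ is frequently hypercyclic, chaotic and mixing.

Call a compact set $L$ a *carrier* if there are $a^{(n)}\in X^*$, with $a^{(0)}\ne0$, such that
$$S^*a^{(n)}=a^{(n+1)},\qquad\|a^{(n)}\|\le C\max_L|\lambda^n|.$$
Here $n$ ranges over $\mathbb Z$ if $0\notin L$, and over $\mathbb Z_+$ otherwise.

**Lemma 2.1.** *If a carrier lies strictly inside or strictly outside the circle $|\lambda|=1/|\kappa|$, then $\kappa S$ is not hypercyclic. If two carriers satisfy $\max_L|\lambda|<\min_{L'}|\lambda|$, then $S$ is not supercyclic.*

*Proof.* For a carrier $L$,
$$|\langle a^{(0)},S^nx\rangle|\le C\|x\|\max_L|\lambda|^n,\qquad C\|S^nx\|\ge|\langle a^{(0)},x\rangle|\min_L|\lambda|^n.$$
Hypercyclic vectors are dense when they exist, so the first assertion follows.

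Supercyclic vectors are also dense when they exist. Choose one on which the functional for $L'$ does not vanish. The functional for $L$ then satisfies $|\langle a^{(0)},S^nx\rangle|/\|S^nx\|\to0$. Only finitely many lines $\mathbb CS^nx$ meet the open cone $|\langle a^{(0)},y\rangle|>\frac12\|a^{(0)}\|\|y\|$, a contradiction. ∎

## 3. Proof of the Main Results

Theorem 1.1 rests on the following proposition, proved in Section 3.1. The remaining subsections prove the statements of the introduction.

**Proposition 3.1.** *Suppose that $(\varepsilon_r)\in X$, and let $\Omega$ be the interior of $\mathcal E$.*

1. *$\Omega=\{\lambda:z_r(\lambda)\to0\}$. It is dense in $\mathcal E$ and has finitely many components. For all large $r$, one has $|z_r|\ge0.9$ outside $\Omega$.*
2. *The map $v:\Omega\to X$ is holomorphic, and its range spans a dense subspace.*
3. *For each component $O$ of $\Omega$, every neighbourhood of $\overline O$ contains a carrier such that $a^{(0)}\in\ell^1$ and $\hat a^{(0)}=0$ on $\Omega\setminus O$.*

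### 3.1. Proof of Proposition 3.1

Fix $r_0$ with $\varepsilon_r\le0.01$ for $r\ge r_0$, and put $\Delta=\{|z|<0.9\}$. For these $r$,
$$|g_r(z)|\le\tfrac{10}{11}|z|+2\varepsilon_{r+1}<0.9\qquad(z\in\overline\Delta).\tag{3.1}$$
Let $\Omega_r$ be the open set of points at level $r$ whose orbit enters $\Delta$. These orbits tend to $0$.

**Proof of Point (1).** A bounded orbit that avoids $\Delta$ satisfies
$$0.88\le|w_j|^{d_j}\le1,\qquad |g_j'(w_j)|\ge1.76.\tag{3.2}$$
The iterates are therefore not normal near its starting point. By Montel's theorem, that point is a limit both of escaping points and of points of $\Omega_r$. Hence $\Omega=z_r^{-1}(\Omega_r)$ and $\overline\Omega=\mathcal E$.

The critical values of $w\mapsto w_t$ belong to orbits of $0$, so they lie in $\Delta$. The sets $\{w:w_t\in\Delta\}$ are thus increasing Jordan domains, and $\Omega_r$ is a simply connected domain. Its preimage $\Omega$ has finitely many components.

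**Proof of Point (2).** By (3.1), near a point of $\Omega$ one has $|z_j|\le y_j\le0.9$ for all large $j$, with a fixed $(y_j)\in X$. Thus $v(\lambda)$ is locally dominated by a fixed element of $X$. For $\ell^q$, this follows from $\prod(1-y_j^q)^{-1}<\infty$. Hence $v$ is holomorphic.

Suppose that $a\in X^*$ and $\hat a=0$ on $\Omega$. By (2.5) and continuity, $F_{m,r}(0)=0$ for large $r$. By (3.1), the orbit of $0$ from level $r$ has $X$-norm tending to $0$ as $r\to\infty$. Therefore $F_{m,r}(0)\to a_m$, and $a=0$.

**Proof of Point (3).** Take $r=r_0$. The domain $\Omega_r$ is simply connected and symmetric about $\mathbb R$, so it meets $\mathbb R$ in an interval. As $g_j(1)=1$ and $g_j(0)\le g_j(x)\le x^2$ on $[0,1]$, this interval is $(\beta,1)$ for some $\beta<0$. We first claim that
$$\|(w-z_r)^{-1}\|\le8|w-\xi|^{-2}\qquad(\xi\in\{\beta,1\},\ w/\xi>1,\ |w|<2).\tag{3.3}$$
By (3.2), $\xi_{j+1}$ has the sign of $\xi_j^{d_j}$. Inductively $w_j/\xi_j>1$, and
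$$\frac{|w_{j+1}-\xi_{j+1}|}{|w_j-\xi_j|}=\frac1{p_{j+1}}\sum_{i<d_j}|w_j|^i|\xi_j|^{d_j-1-i}\ge\max(1.76,\,0.88N_j).$$
Let $t$ be the first index with $|w_t|\ge2$. Then (2.4) bounds the resolvent by $2(0.88)^{r-t}/|w-\xi|$. Since $1.76^{t-r-1}|w-\xi|\le2$, the claim follows.

For $t\ge r$, consider the slit domain
$$U_t=\{w:|w_t|<2\}\setminus\big((-\infty,\beta]\cup[1,\infty)\big).$$
It is simply connected and contains $\Omega_r$. Let $W_t$ be the component of $z_r^{-1}(U_t)$ containing $O$.

All critical values of $z_r$ are real, so those in $U_t$ lie in $(\beta,1)$. Loops generating the monodromy over $U_t$ can therefore be drawn in $\Omega_r$. It follows that $W_t\cap\Omega=O$.

By density, $W_t\cap\mathcal E\subset\overline O$. A point of $\partial W_t\cap\mathcal E$ maps to $\beta$ or $1$, and is an endpoint of a lift in $W_t$ of a subinterval of $(\beta,1)$. It too lies in $\overline O$. Thus the compact sets $\overline{W_t}$ decrease to $\overline O$.

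Put $h=(z_r-1)^2(z_r-\beta)^2$ and define, in $\ell^1$,
$$a^{(n)}=\frac1{2\pi i}\int_{\partial W_t}\zeta^nh(\zeta)(\zeta-S^*)^{-1}v_0\,d\zeta.$$
Here and below, slits are traversed on both sides. The integrand is bounded by (3.3), because $(\zeta-S^*)^{-1}=Q_{r,\zeta}(z_r(\zeta)-z_r)^{-1}$.

Cauchy's theorem gives $S^*a^{(n)}=a^{(n+1)}$. Cauchy's formula gives $\hat a^{(0)}=h$ on $O$ and $\hat a^{(0)}=0$ on $\Omega\setminus O$. Hence $\overline{W_t}$ is the required carrier for large $t$. ∎

### 3.2. Proof of Theorem 1.1

Assume (3), and put $T=\kappa S$. For smooth $\varphi$ compactly supported in $\{\theta\in\mathbb R/2\pi\mathbb Z:e^{i\theta}/\kappa\in\Omega\}$, set
$$x_n=\int e^{in\theta}\varphi(\theta)\,v(e^{i\theta}/\kappa)\,d\theta\qquad(n\in\mathbb Z).$$
Then $Tx_n=x_{n+1}$ and $\|x_n\|=O(n^{-2})$.

If $a$ annihilates all the vectors $x_0$, then $\hat a$ vanishes on an arc in every component of $\Omega$. So $a=0$, and the vectors $x_0$ form a dense subspace. The criterion gives chaos, frequent hypercyclicity and mixing.

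Now choose a dense sequence $x_0^{(j)}$ of these vectors and independent standard complex Gaussians $G_{j,n}$. If $c_j>0$ decreases fast enough, $\sum_{j,n}c_jG_{j,n}x_n^{(j)}$ converges almost surely. Its law proves (2).

For the converses, suppose that a finite positive measure $\sigma\ne0$ satisfies
$$\big(\|z_r\|_{L^2(\sigma)}\big)_r\in X.\tag{3.4}$$
By Fatou's lemma, $\sigma$ is concentrated on $\mathcal E$. There $\varepsilon_{r+1}\le|z_r|+|z_{r+1}|$, so $(\varepsilon_r)\in X$. By Proposition 3.1(1), $\sigma$ is then concentrated on $\Omega$.

If (1) holds, the eigenvectors $v(\lambda)\in X$ with $|\kappa\lambda|=1$ span a dense subspace. Since $z_r=v_{q_{r-1}}$, each gives (3.4) with $\sigma=\delta_\lambda$. If a component missed the circle, the functional of Proposition 3.1(3) would annihilate all these eigenvectors. This proves (3).

If (2) holds, let $x$ have the invariant Gaussian law. The sequence $(T^nx)(0)$ is stationary. Herglotz's theorem yields a measure $\sigma\ne0$ on $|\lambda|=1/|\kappa|$ such that
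$$\mathbb E|\langle P,x\rangle|^2=\mathbb E|(P(S)x)(0)|^2=\int|P|^2\,d\sigma$$
for all polynomials $P$. All moments of $\|x\|$ are finite. Hence (3.4) holds, by equivalence of Gaussian moments for $\ell^q$ and by dominated convergence for $c_0$.

The identity extends to $\mathbb E|\langle a,x\rangle|^2=\int|\hat a|^2d\sigma$ for $a\in\ell^1$. A component missing the circle would give a non-zero functional that vanishes almost surely, contrary to full support.

The assertions about $\rho_\pm$ follow from Proposition 3.1(3) and Lemma 2.1. ∎

### 3.3. Proof of Corollary 1.2

The next inequality is proved in the Appendix.

**Lemma 3.2.** *Define $t_0=0$ and $1+t_j=(1+t_{j-1}^3)/p_j$. If $p_1\cdots p_n>\max_{j\le n}\varepsilon_j$, then $t_n<1$.*

The hypothesis of the corollary gives $\sum\varepsilon_r<\infty$. Choose $\eta>0$ with $(1-\eta)\prod p_r>\sup\varepsilon_r+\eta$. Applying the lemma with $p_n$ replaced by $(1-\eta)p_n$ gives $t_n<1-2\eta$ for all $n$.

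Let $y_0=0$ and $y_j=z_j(0)$. A negative power $y^d$ with $d\ge2$ has $d\ge3$. Induction therefore gives
$$-t_j\le y_j\le y_{j-1}^2,\qquad |y_j|\le1-2\eta.$$
Since $\varepsilon_j\to0$, we get $\limsup|y_j|\le(\limsup|y_j|)^2$. Thus $y_j\to0$, and $0\in\Omega$.

Every tail of $(p_r)$ satisfies the same hypothesis, so the orbit of $0$ from any level tends to $0$. All critical values of $z_{r_0}$ thus lie in the simply connected domain $\Omega_{r_0}$, and $\Omega$ is connected. Since $1\in\overline\Omega$, we have $\rho_-=0$ and $\rho_+=1$. Theorem 1.1 applies for $|\kappa|>1$. For $|\kappa|\le1$, the operator is a contraction. ∎

### 3.4. Proof of Theorems 1.3 and 1.4

In both theorems, $(d_r)$ is bounded, $\inf p_r>0$ and $\inf r\varepsilon_r>0$. Put
$$D=\frac{\sup d_r}{\inf p_r},\qquad c_r=-\frac{\varepsilon_r}{p_r}.$$

In the setting of Theorem 1.3, write $g$ for $g_r$ and $c$ for $c_r$. The negative fixed points $-t$ of $g$ solve $p=(1-(-t)^d)/(1+t)$. When there are any, let $\alpha$ be the one closest to $0$. Computing $g'(\alpha)$ gives the following alternatives.

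- If $p>p_d^*$, then $\alpha$ is attracting.
- If $p=p_d^*$, then $g'(\alpha)=(-1)^{d-1}$.
- If $d$ is even and $1/2\le p<p_d^*$, then $\alpha$ is repelling and $[-1,1]$ is invariant.
- In all remaining cases, the critical orbit escapes.

The negative assertions use the following lemma.

**Lemma 3.3.** *Suppose that, for arbitrarily large $r$, there are:*

- *a domain $U$ with boundary contour $\Gamma$, which is either $\{|w|<2\}\setminus[c_r,2]$ or a fixed rectifiable Jordan domain whose closure avoids $(-\infty,c_r]$;*
- *a function $h$ holomorphic in $U$ and continuous up to $\Gamma$;*
- *a vector $b\in Y_r$ and a bounded strongly measurable map $u:\Gamma\to Y_r$ with*
$$(w-z_r)u(w)=h(w)b\quad\text{a.e.},\qquad\int_\Gamma u(w)\,dw\ne0.$$

*Then $S$ is not supercyclic on $X$.*

*Proof.* Let $\psi$ be an inverse branch of $z_r$ on $U$, continuous up to $\Gamma$, and put
$$a^{(n)}=\int_\Gamma\psi(w)^n\,Q_{r,\psi(w)}\,u(w)\,dw.$$
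Then $a^{(n+1)}-S^*a^{(n)}=b\int_\Gamma\psi^nh\,dw=0$. The coordinates of $a^{(0)}$ in the class $-1$ modulo $q_{r-1}$ are a fixed non-zero multiple of those of $\int_\Gamma u\,dw$. Hence $\overline{\psi(U)}$ is a carrier.

Let $\phi_j(w)=(p_{j+1}w+\varepsilon_{j+1})^{1/d_j}$ be the principal inverse of $g_j$. We use these branches throughout, with one exception: for the slit disc, the first root is taken with argument in $(0,2\pi/d_{r-1})$.

After two steps, the image of $U$ is a uniformly bounded subset of the closed right half-plane. After a third step, its principal logarithm is $O(\log r)$, because $\inf r\varepsilon_r>0$.

For $\operatorname{Re}w>0$, the derivative of $\log(pw+1-p)$ with respect to $\log w$ has modulus at most $1$. Therefore $|\log\phi_j(w)|\le\frac12|\log w|$. The resulting values of $z_1$ tend to $1$ uniformly as $r\to\infty$.

We may also multiply $z_1$ by $e^{2\pi i/d_1}$. Thus there are carriers in every neighbourhood of $1$, and in every neighbourhood of
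$$\lambda_*=\varepsilon_1+p_1e^{2\pi i/d_1}.$$
Since $|\lambda_*|<1$, Lemma 2.1 applies. ∎

The next lemma supplies the factors that damp the resolvent along the slit. It is proved in the Appendix. If $P$ is a polynomial in $z_r$, then $P[w]$ denotes its value at $z_r=w$.

**Lemma 3.4.** *Let $X=\ell^q$. Assume the hypotheses of Theorem 1.4, or those of Theorem 1.3 with $p\ge p_d^*$. For every large $r$ and every $\delta>0$, there are levels $r\le r_1<r_2<\cdots$ and polynomials $B_k$ in $z_{r_k}$, of degree less than $q_{r_{k+1}-1}$ in $\lambda$, such that $\sum_k\|B_k-1\|_s<\delta$ and*
$$\sum_kD^{r_{k+1}}\|B_k\|_1\prod_{i<k}|B_i[w]|\le e^{C\tau(w)^2}\qquad(c_r\le w<1).\tag{3.5}$$
*Here $\tau(w)=\log\frac6{1-w}$, and $C$ does not depend on $w$.*

**Proof of Theorem 1.4, and of Theorem 1.3(1) for $p\ge p_d^*$.** Fix a large $r$ and a small $\delta$, and put $b_k=\prod_{i<k}B_i$. By (2.2),
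$$\|b_{k+1}-b_k\|_s=\|b_k\|_s\|B_k-1\|_s.$$
Hence $b_k$ converges to some $b\in Y_r$ with $\|b-v_0\|_s\le e^\delta-1$.

Let $w\in[c_r,1)$. Its orbit is bounded (see the Appendix), so all $|w_j|\le1$. Apply (2.3) to one factor of $v_n$ at a time. For a polynomial $P$ in $z_r$ of degree less than $q_{t-1}$ in $\lambda$, this gives
$$\Big\|\frac{P-P[w]}{z_r-w}\Big\|_1\le\|P\|_1\sum_{j=r}^{t-1}(d_j-1)D^{j-r}\le D^t\|P\|_1.$$
The polynomials $u_k=(b_k-b_k[w])/(z_r-w)$ satisfy $u_1=0$ and
$$u_{k+1}=u_kB_k+b_k[w]\,\frac{B_k-B_k[w]}{z_r-w}.$$
Using (2.2) again,
$$\|u_{k+1}-u_k\|_s\le\|u_k\|_s\|B_k-1\|_s+D^{r_{k+1}}\|B_k\|_1|b_k[w]|.$$
By (3.5), $b_k[w]\to0$, and $u_k$ converges to a vector $u_\infty(w)$ with
$$(z_r-w)u_\infty(w)=b,\qquad\|u_\infty(w)\|_s\le e^{\delta+C\tau(w)^2}.\tag{3.6}$$
As a pointwise limit of continuous maps, $u_\infty$ is strongly measurable.

On the slit disc take $h(w)=\exp(-(1-w)^{-1/4})$, with the principal power. Then $|h(w)|\le\exp(-\frac12|1-w|^{-1/4})$. Define $u=-hu_\infty$ on both sides of $[c_r,1)$. On the remaining part $\Gamma'$ of the contour, define $u(w)=h(w)(w-z_r)^{-1}b$. The map $u$ is bounded, by (3.6) and the estimate $\|(w-z_r)^{-1}\|\le(|w|-1)^{-1}$.

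The two integrals over $[c_r,1)$ cancel. Hence
$$\int_\Gamma u\,dw=Hb,\qquad H=\int_{\Gamma'}h(w)(w-z_r)^{-1}dw.$$
The operator $H$ is bounded on $\ell^1$ and $\ell^s$, and does not depend on $\delta$. For $\lambda\in\mathcal E$ with $z_r(\lambda)\ne1$, Cauchy's formula gives
$$\langle Hv_0,v(\lambda)\rangle=2\pi i\,h(z_r(\lambda))\ne0.$$
So $Hb\ne0$ for small $\delta$, and Lemma 3.3 applies. ∎

**Proof of Theorem 1.3(2).** Here $s=1$. If the critical orbit escapes, $\mathcal E$ is a Cantor set. Riesz projections give small carriers near $1$ and $\lambda_*$, so $S$ is not supercyclic, as already observed in [4].

Otherwise $d$ is even, the filled Julia set of $g$ is connected, and $\alpha\in(c,0)$ is repelling. We use Douady's theorem: each repelling periodic point of a polynomial with connected Julia set is the landing point of a periodic external ray [14, §18].

Let $R$ be such a ray for $\alpha$, of period $k$. It avoids $\mathbb R$, since the two real rays land at $\pm1$. Together with its reflection and an equipotential arc, it bounds a Jordan domain $U$ with $1\in U$ and $\overline U\cap\mathbb R\subset[\alpha,\infty)$.

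Write a terminal part of $R$ as $\bigcup_{j\ge0}R_j$, where $R_0\subset\{|w|\ge2\}$ is a compact arc and $g^k(R_{j+1})=R_j$. The local inverse of $g^k$ at $\alpha$ is a contraction. Thus $\partial U$ is rectifiable, and $|w-\alpha|\le C\theta^j$ on $R_j$ for some $\theta<1$. By (2.4), $\|(w-z_r)^{-1}\|\le C^{j+1}$ there.

For large $M$, the map $u(w)=(w-\alpha)^M(w-z_r)^{-1}v_0$ is therefore bounded on $\partial U$. Its integral pairs with $v(1)$ to give $2\pi i(1-\alpha)^M\ne0$. Lemma 3.3 applies.

Since $\ell^q$ embeds continuously and densely in $c_0$, this also completes the proof of Point (1). ∎

**Proof of Theorem 1.3(3).** The immediate basin of $\alpha$ is an invariant domain containing the only finite critical point of $g$. It is thus completely invariant, and its boundary is the Julia set. In the $\lambda$-plane, it gives a domain $O\subset\mathcal E$ with $\partial O=J:=\partial\mathcal E$. Note that $1,\lambda_*\in J$, so the stated range of $\kappa$ is non-empty.

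By Brolin's theorem [3], the uniform measures $\omega_r$ on the fibres $z_r^{-1}(1)$, counted with multiplicity, converge weakly to a probability measure $\omega$ with support $J$. For $\varphi\in C(J)$, put
$$x_\varphi(n)=\int\varphi v_n\,d\omega.$$

We first show that $x_\varphi\in c_0$. On the Julia set of $g$, the operators $L_if(w)=\frac1d\sum_{g(z)=w}z^if(z)$ satisfy
$$\sum_{i<d}|L_if|^2\le L_0|f|^2,$$
by Parseval's identity on the $d$-th roots of unity and $|z|\le1$. Iterating gives
$$\sum_{n<q_{r-1}}\Big|\int\varphi v_n\,d\omega_r\Big|^2\le\max_J|\varphi|^2.$$
Hence $\|x_\varphi\|_2\le\max_J|\varphi|$. Also $Sx_\varphi=x_{\lambda\varphi}$, by (2.1).

Next, let $V$ be an open disc meeting $J$. We claim that the vectors $x_\varphi$ with $\varphi$ supported in $V$ are dense in $c_0$. If $a\in\ell^1$ annihilates them, then $\hat a=0$ on $V\cap J$.

Extend $\hat a$ by zero to $V\setminus\mathcal E$. The result is continuous on $V$ and holomorphic off its zero set. By Radó's theorem it is holomorphic, and hence identically zero. Thus $\hat a=0$ on $O$, and so on $J$. By (2.5) and continuity,
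$$0=F_{m,r}(1)=\sum_{k\ge0}a_{m+kq_{r-1}}\qquad(m<q_{r-1}).$$
Letting $r\to\infty$ gives $a=0$, proving the claim.

Choose $V$ relatively compact in $\{|\kappa\lambda|<1\}$. This gives a dense set of vectors $x$ with $(\kappa S)^nx\to0$. Then choose it relatively compact in $\{|\kappa\lambda|>1\}$. This gives a dense set of vectors $y=x_\varphi$ for which $y_n=x_{(\kappa\lambda)^{-n}\varphi}$ tends to $0$. Since $x+y_n\to x$ and $(\kappa S)^n(x+y_n)\to y$, the operator is mixing. ∎

**Remark 3.1.**

1. If $\prod p_r=0$, all column sums of $S$ equal $1$. Then $S^*$ has an eigenvector in $\ell^\infty$, so no multiple of $S$ is hypercyclic on $\ell^1$. Theorem 1.1 therefore settles hypercyclicity on $\ell^1$ for every machine, apart from at most two values of $|\kappa|$.
2. The other question in [4, Remark 3.1] asks whether the transition operator on the continuous functions of the completed numeration system can be supercyclic. A known theorem rules this out. In dimension greater than one, every orbit of a power-bounded supercyclic operator tends to $0$ [1], whereas this operator fixes the constants.
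3. We leave open hypercyclicity at the endpoints $1/|\kappa|=\rho_\pm$, and for general sequences with $(1-p_r)_r\notin X$. For constant parameters on $c_0$, we do not decide the value $p=p_d^*$ with $d$ even, the exact range of $\kappa$, or frequent hypercyclicity.

## 4. Appendix

### Proof of Lemma 3.2

Suppose that $n$ is the first index with $t_n\ge1$. Increasing $p_n$ preserves the hypothesis, so we may assume that $t_n=1$. With $u(t)=1-t+t^2$,
$$2p_1\cdots p_n=\prod_{j=0}^nu(t_j),\qquad\varepsilon_j=\frac{t_j-t_{j-1}^3}{1+t_j}.$$
Every factor $u(t_j)$ is at most $1$. For a contradiction, it suffices to find factors whose product is at most some $2\varepsilon_j$.

For $(a,b)=(t_{j-1},t_j)$, the inequality $u(a)u(b)\le2C\varepsilon_j$ is equivalent to
$$u(a)(1+b^3)-2C(b-a^3)\le0.$$
The left side is convex in each variable. Let $\gamma=(\sqrt5-1)/2$. Checking corners proves the inequality on the following rectangles.

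| Range of $a$ | Range of $b$ | $C$ |
|---|---|---|
| $[0,1/2]$ | $[\gamma,1]$ | $1$ |
| $[0,\gamma]$ | $[0.87,1]$ | $1$ |
| $[0,1/2]$ | $[1/2,1]$ | $9/8$ |

Let $i$ be the first index with $t_i>1/2$, and $k\ge i$ the first with $t_k\ge\gamma$. If $k=i$, use the first row at $j=k$. If $t_k\ge0.87$, use the second. Otherwise $k>i$ and $u(t_k)<8/9$, so the third row gives $u(t_{i-1})u(t_i)u(t_k)\le2\varepsilon_i$. ∎

### Proof of Lemma 3.4

Given a bounded real orbit $(\alpha_j)$ and a finite set $I$ of levels, define
$$\chi_I=\prod_{j\in I}\frac{1+\gamma_jz_j}{1+|\alpha_j|^q},\qquad\gamma_j=\operatorname{sgn}(\alpha_j)|\alpha_j|^{q-1}.$$
It takes the value $1$ on this orbit. By (2.2),
$$\|\chi_I\|_s=\prod_{j\in I}(1+|\alpha_j|^q)^{-1/q},\qquad\|\chi_I\|_1\le2^{|I|}.\tag{4.1}$$
Since $g_j(x)\le x^2$ on $[0,1]$, the orbit of $w\in[c_r,1)$ falls below $1/8$ within $C\tau$ steps, where $\tau=\tau(w)>1$. Constants below never depend on $w$.

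**Case 1: constant parameters, $p\ge p_d^*$.** We first note that, for some $\eta>0$,
$$|g^j(x)-\alpha|\le Cj^{-\eta}\qquad(c\le x\le1/8,\ j\ge1).\tag{4.2}$$
For odd $d$, the map $g$ is increasing, $c>\alpha$, and orbits in $(\alpha,1)$ decrease to $\alpha$.

For even $d$, the component of the immediate basin containing $0$ is simply connected, symmetric about $\mathbb R$, and invariant under $g^2$. It therefore contains $(\alpha,0]$, whose image is $[c,\alpha)$. Points of $(0,1)$ eventually enter $[c,0]$, and $g^2$ attracts a real neighbourhood of $\alpha$ monotonically.

In both cases, (4.2) follows by compactness from the standard estimates at an attracting or parabolic point [14, §§8, 10].

Take $\alpha_j=\alpha$, and let $I$ consist of $\ell$ consecutive levels. Regard $\chi=\chi_I$ as a polynomial in the variable $z$ of its first level. Then $\|\chi\|_s=\theta^\ell$ with $\theta<1$. Put $A=2/\log(1/\theta)$ and fix an integer $M$ with $M\eta>A\log(6D)$.

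Near $\alpha$ we have $|g(z)-\alpha|\le|z-\alpha|(1+C|z-\alpha|)$. So for a small fixed $\rho>0$, the first $\ell$ iterates of the disc $|z-\alpha|\le\rho/\ell$ stay within $2\rho/\ell$ of $\alpha$, and $|\chi-1|\le1/2$ on that disc.

Let $R$ be the Taylor polynomial of $1/\chi$ at $\alpha$ of degree less than $M$, and set $\beta_\ell=1-R\chi$. Cauchy's estimates give $\|R\|_1\le C\ell^M$, and show that $\beta_\ell$ is uniformly bounded on the disc. For large $\ell$, the degree of $\beta_\ell$ in $z$ is less than $d^{\ell+1}$, and
$$\|\beta_\ell-1\|_s\le C\ell^M\theta^\ell,\qquad\|\beta_\ell\|_1\le3^\ell,\qquad|\beta_\ell(z)|\le C(\ell|z-\alpha|)^M.$$
The last bound holds on the disc, by the Schwarz lemma.

Choose a large $k_0$ and put
$$\ell_k=\lceil A\log(k+k_0)\rceil,\qquad r_1=r,\qquad r_{k+1}=r_k+\ell_k+1,\qquad B_k=\beta_{\ell_k}(z_{r_k}).$$
Then $\sum\|B_k-1\|_s<\delta$. By (4.2) and the choice of $M$, whenever $r_k\ge C\tau$,
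$$|B_k[w]|\le C(\ell_kk^{-\eta})^M\le(6D)^{-\ell_k-1}.$$
The other blocks have total length $O(\tau)$ and satisfy $|B_k[w]|\le3^{\ell_k}$. The sum in (3.5) is therefore at most
$$e^{C\tau}\sum_k(3D)^{r_{k+1}}(6D)^{-r_k}.$$
This series converges because $\ell_k=o(r_k)$.

**Case 2: the hypotheses of Theorem 1.4.** For large $r$ and all $j\ge r$, the map $g_j$ sends $\{|z|\le1/8\}$ into itself with Lipschitz constant at most $1/2$. Let $(\alpha_j)$ be the orbit of $0$ from level $r$. Then $\alpha_j\to0$ and $\varepsilon_{j+1}\le|\alpha_j|+|\alpha_{j+1}|$.

Choose $r_1$ large and put $r_{k+1}=\lceil r_k^{4/3}\rceil$. Write $m=r_k$, and take $I=[2m,r_{k+1})\cap\mathbb Z$. The hypothesis gives $\sum_{j\in I}|\alpha_j|^q\ge c'\log m$ with $c'>0$. By (4.1), $\|\chi_I\|_s\le m^{-\eta}$ for a fixed $\eta>0$.

Regard $\chi_I$ as a polynomial in $z_m$. By the contraction property, $|1/\chi_I-1|\le C2^{-m}$ on $|z_m-\alpha_m|\le1/16$. Let $R$ be the Taylor polynomial of $1/\chi_I$ at $\alpha_m$ of degree less than $M=\lfloor m/5\rfloor$. Then
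$$\|R\|_1\le1+C2^{-m}\sum_{i<M}32^i\le C.$$
Thus $B_k=1-R\chi_I$ has the required degree and satisfies
$$\|B_k-1\|_s\le Cr_k^{-\eta},\qquad\|B_k\|_1\le3^{r_{k+1}}.$$
In particular, $\sum\|B_k-1\|_s<\delta$ for large $r_1$.

If $m\ge C\tau$, then $|w_m-\alpha_m|\le2^{-m/2}$. The Schwarz lemma gives
$$|B_k[w]|\le C\big(16\cdot2^{-m/2}\big)^M\le2^{-r_k^2/20}.$$
The $k$-th term in (3.5) is always at most $e^{Cr_{k+1}}$. When $r_{k-1}\ge C\tau$, it is at most $e^{Cr_{k+1}}2^{-r_{k-1}^2/20}$. Since $r_{k+1}=O(r_{k-1}^{16/9})$, the sum is at most $e^{C\tau^2}$. ∎
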